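\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\A}{\mathcal A}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Singularities and positive scalar curvature]
{Manifolds with singularities and positive scalar curvature:
a short proof of Botvinnik's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik determined which simply connected spin manifolds with
Baas--Sullivan singularities of the types $2$, $\eta$ and the Bott manifold
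carry a metric of positive scalar curvature. We give a short proof of his
theorem. The main point is that a bordism class killed by the Bott manifold
lifts, through Stolz's transfer, to a class which is again killed by it. This
makes it unnecessary to determine the homotopy type of the bordism spectrum
with three singularities. The vanishing of the obstruction follows from
additivity of the index, without an index theorem for singular manifolds.
\end{abstract}

\subjclass[2020]{Primary 57R15; Secondary 53C21, 57R90}
\keywords{Positive scalar curvature, spin bordism, manifolds with
singularities, Bott manifold, Dirac operator}
\maketitle

\section{Introduction}\label{s1}

\subsection{Motivation}
We write ``psc'' for ``positive scalar curvature''. By the work of Gromov and
Lawson \cite{GL} and Stolz \cite{St1}, a closed simply connected spin manifold
of dimension $n\ge5$ has a psc-metric exactly when its index in $\KO_n$ is
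zero. Suppose now that a manifold $M$ has a boundary of the form $N\times P$,
where $(P,g_P)$ is a fixed closed Riemannian manifold.

\medskip\noindent{\bf Question.}
{\sl Can a psc-metric $g_N$ be chosen so that $g_N+g_P$ extends to a
psc-metric on $M$ which is a product near the boundary?}

\medskip\noindent{\bf Example.}
Let $P$ consist of two points, and let $B$ be a {\sl Bott manifold}: a closed
simply connected spin $8$--manifold with $\widehat A(B)=1$. The theorem below
says that the answer is negative for $B$ with two discs removed, and positive
for $B\#B$ with two discs removed.

\subsection{The singularities and their $K$--theories}
Let $P_1$ be two positively oriented points, $P_2$ the circle with the
nonbounding spin structure, and $P_3$ any Bott manifold. Fix arbitrary metrics
$g_{P_i}$ on them. We consider the lists
$$
\Sigma_1=(P_1),\qquad \eta=(P_2),\qquad \Sigma_2=(P_1,P_2),\qquad
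\Sigma_3=(P_1,P_2,P_3).
$$
For each list $\Sigma$ there are spin $\Sigma$--manifolds $M$, their strata
$\beta_IM$, and bordism groups $\Omega^\Sigma_*$; see Section \ref{s2}. The
empty list gives ordinary spin bordism. Put
$$
X_\emptyset=S^0,\qquad X_{\Sigma_1}=S^{-1}\wedge\RP^2,\qquad
X_\eta=S^{-2}\wedge\CP^2,\qquad X_{\Sigma_2}=X_{\Sigma_1}\wedge X_\eta .
$$
In these four cases transversality identifies $\Omega^\Sigma_n$ with
$\MSpin_n(X_\Sigma)$ (Lemma \ref{PT}), and the Atiyah--Bott--Shapiro map
$\alpha\colon\MSpin\to\KO$ gives
$$
\alpha^\Sigma\colon\Omega^\Sigma_n\longrightarrow
\KO^\Sigma_n:=\KO_n(X_\Sigma).
$$
The spectrum $\KO^{\Sigma_3}$ is the cofiber of the periodicity map of
$\KO\wedge X_{\Sigma_2}$. Thus $\KO^{\Sigma_3}_*=0$ and $\alpha^{\Sigma_3}=0$.

\subsection{Main geometric result}
Set $d(\Sigma_1)=6$, $d(\eta)=7$, $d(\Sigma_2)=8$ and $d(\Sigma_3)=17$. The
inequality $\dim M\ge d(\Sigma)$ says that all strata have dimension at least
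five.

\begin{Theorem}[Botvinnik {\cite[Theorem 1.1]{Bo}}]\label{main}
Let $\Sigma$ be one of $\Sigma_1,\eta,\Sigma_2,\Sigma_3$, and let $M$ be a
closed spin $\Sigma$--manifold of dimension $n\ge d(\Sigma)$. Suppose that $M$
and all its strata are nonempty and simply connected. Then $M$ has a
psc-metric if and only if $\alpha^\Sigma[M]=0$ in $\KO^\Sigma_n$.
\end{Theorem}

\subsection{Key ideas and earlier work}
As in \cite{Bo}, the metrics come from $\HP^2$--bundles and are carried to $M$
by surgery. We rely on the same results about smooth manifolds: the theorems of
Stolz and Kreck--Stolz on $\HP^2$--bundles, the Anderson--Brown--Peterson
splitting, and the surgery theorem. No result of \cite{Bo} is assumed. The
proof becomes simpler in two places.

The first is the Bott singularity. The class $b=[P_3]$, unlike $2$ and $\eta$,
does not come from the sphere spectrum. Botvinnik overcomes this by showing
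that the spectrum of $\Sigma_3$--bordism is nevertheless the smash product of
$\MSpin$ with a finite complex. For that he constructs product structures in
bordism with singularities, uses the Hopkins--Hovey computation \cite{HH} of
the characteristic numbers of a particular Bott class, and compares
multiplication by this class with the Adams self-map of the Moore spectrum.
We need none of these steps. By the Bockstein--Sullivan sequence it is enough
to lift $b$--torsion classes to $b$--torsion classes under the transfer. Since
$\alpha(b)$ is a unit, such a class factors through an Eilenberg--MacLane
spectrum, and it is already killed by $b$ there. Lifting this factorization
gives the result. Only $\widehat A(P_3)=1$ is used, whereas the class chosen in
\cite[Sections 5, 6]{Bo} is also an unoriented boundary.

The second is the ``only if'' part. In \cite{Bo} it rests on the real and
complex index theorems for $\Z/k$--manifolds, see \cite{FM,Ro}. We first add an
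$\HP^2$--bundle to $M$ so that $\beta_1M$ bounds. Then we close $M$ up with two
copies of a null-bordism, and the resulting manifold visibly has even index.

Several other ingredients have earlier sources. The Cartan formula is applied
to the Bott class in \cite{HH,Bo}, and the small splitting in Lemma \ref{joker}
also appears in \cite[Section 5]{Bo}. Reducing an index on a manifold with
boundary modulo $k$ is the point of view of \cite{FM}. Additivity of the index
is combined with a Bockstein sequence, to prove an existence result, in
\cite[Section 2]{BR2}. The passage from $\eta$--manifolds to spin$^c$ manifolds
is taken from \cite[Section 8]{Bo}, where Stolz is thanked for it. Our surgery
argument follows the outline of \cite[Section 7]{Bo}, with the language of
corners and rescaling used by Hanke \cite{Ha}. The later papers
\cite{BPR,BR1,BR2} deal with a single, fibered, singular stratum; we know of no
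other proof of the whole of Theorem \ref{main}.

Section \ref{s2} contains the definitions. In Sections \ref{s3} and \ref{s4} we
represent the kernel of $\alpha^\Sigma$ by $\HP^2$--bundles. Section \ref{s5}
treats surgery, and Section \ref{s6} completes the proof.

\section{Manifolds with singularities}\label{s2}

\subsection{Definitions}
A {\sl manifold with faces} is a compact manifold with corners $X$ whose
boundary is a union of faces $F_i$, possibly empty or disconnected, so that a
point of codimension $k$ lies in exactly $k$ of them. We write
$F_I=\bigcap_{i\in I}F_i$ and $F_\emptyset=X$.

A closed {\sl $\Sigma$--manifold} \cite{Ba} is a family of spin manifolds with
faces $\beta_IM$, its {\sl strata}, indexed by the sets $I$ of indices
occurring in $\Sigma$, with $\beta_\emptyset M=M$. The faces of $\beta_IM$ are
indexed by $j\notin I$ and are identified with $\beta_{I\cup j}M\times P_j$.
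These identifications are compatible at the corners, so that the corner
$\p_IM$ of $M$ is $\beta_IM\times P^I$, where $P^I=\prod_{i\in I}P_i$. A
$\Sigma$--manifold with boundary has one more face, on which no factor is split
off. A map from $M$ to a space $Z$ must factor through $\beta_IM$ on each
$\p_IM$. The resulting bordism groups are denoted by $\Omega^\Sigma_*(Z)$.

A metric on a manifold with faces is {\sl collared} if each $F_I$ has a
neighborhood isometric to $F_I\times[0,\epsilon)^I$. Collared metrics on some of
the faces, agreeing on intersections, extend to a collared metric by collars
and a partition of unity. A {\sl metric on a $\Sigma$--manifold} is a family of
collared metrics $g_I$ on $\beta_IM$ such that $g_I$ restricts to
$g_{I\cup j}+g_{P_j}$ on the $j$-th face. It is a {\sl psc-metric} if every
$g_I$ is psc. In \cite{Bo} the corners are smoothed; we check in Section
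\ref{smooth} that Theorem \ref{main} is the same in both conventions.

\subsection{The Bockstein--Sullivan sequence}
If $\Sigma$ is obtained from $\Sigma'$ by adding $P_j$, of dimension $p$, there
is an exact sequence \cite[Theorem 3.2]{Ba}
\begin{equation}\label{BS}
\Omega^{\Sigma'}_{n-p}(Z)\xrightarrow{\cdot[P_j]}
\Omega^{\Sigma'}_{n}(Z)\xrightarrow{\ r\ }
\Omega^{\Sigma}_{n}(Z)\xrightarrow{\ \beta_j\ }
\Omega^{\Sigma'}_{n-p-1}(Z)\xrightarrow{\cdot[P_j]}
\Omega^{\Sigma'}_{n-1}(Z).
\end{equation}

\subsection{$\HP^2$--bundles}
The group $G=PSp(3)$ acts isometrically on $\HP^2$. Taking the total space of
the $\HP^2$--bundle classified by a map $U\to BG$, stratum by stratum, defines
the {\sl transfer}
$$
T^\Sigma\colon\Omega^\Sigma_{n-8}(BG)\longrightarrow\Omega^\Sigma_n .
$$
It commutes with the maps in \eqref{BS}.

\begin{Lemma}\label{bundle}
For any $c\ge0$, such a total space has a metric with $\scal>c$ on all strata.
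\end{Lemma}

\begin{proof}
By descending induction on $|I|$, choose a metric on the $\Sigma$--manifold $U$
and compatible $G$--connections over the $\beta_IU$, constant in the collar
directions. Give the fibers $\epsilon^2$ times the standard metric. The
resulting submersion metrics form a metric on the total space as a
$\Sigma$--manifold. By O'Neill's formula \cite[9.70]{Be} their scalar
curvatures tend uniformly to $+\infty$ as $\epsilon\to0$.
\end{proof}

\section{The singularities $\Sigma_1$, $\eta$ and $\Sigma_2$}\label{s3}

In this section $\Sigma$ is one of $\emptyset,\Sigma_1,\eta,\Sigma_2$. We begin
with the standard identification.

\begin{Lemma}\label{PT}
There are natural isomorphisms of $\Omega^{Spin}_*$--modules
$\Omega^\Sigma_*(Z)\cong\MSpin_*(X_\Sigma\wedge Z_+)$. They respect the
transfer and, up to sign, carry the sequence \eqref{BS} for $P_1$ to that of
the cofibration $X_{\Sigma'}\xrightarrow{2}X_{\Sigma'}\to X_\Sigma$.
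\end{Lemma}

\begin{proof}
The spaces $\RP^2$ and $\CP^2$ are the Thom spaces of the Hopf bundles
$L_1\to S^1$ and $L_2\to S^2$. Let $L\to\prod S^i$ be the product of those
$L_i$ for which $P_i$ occurs in $\Sigma$. By the Pontryagin--Thom construction,
$\MSpin_n(X_\Sigma\wedge Z_+)$ is the bordism group of closed $n$--manifolds
$N$ with a map to $Z$, a map $f\colon N\to\prod S^i$, and a spin structure on
$TN\oplus f^*L$.

Choose a regular value of $f$ whose coordinates are regular values of the
components of $f$. Remove from $N$ the preimages of small open discs
$D^i\subset S^i$ around these coordinates. What remains is a manifold with
faces $M$, with $\p_IM=\beta_IM\times\prod_{i\in I}\p D^i$, and the map to $Z$
can be made constant along the discs. Trivializations of $L_i$ over $D^i$ and
over its complement give spin structures on the strata. Over $\p D^i$ the two
trivializations differ by the generator of $\pi_{i-1}O$. This changes the
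bounding spin structure of $\p D^i$ into that of $P_i$, so $M$ is a
$\Sigma$--manifold. The same construction applies to bordisms, and gluing the
discs back is its inverse.

Both operations commute with products by closed spin manifolds and with
forming $\HP^2$--bundles. Finally, $r$ corresponds to including a point in
$S^1$, and $\beta_1$ to taking the preimage of a point of $S^1$. These are the
inclusion of the bottom cell of $\RP^2$ and the projection to its top cell.
\end{proof}

We now state the two results on $\MSpin$ that we use. Let $\KO\langle k\rangle$
be the cover of $\KO$ with homotopy in degrees $\ge k$, let
$\ko=\KO\langle0\rangle$, and let $H$ be the mod $2$ Eilenberg--MacLane
spectrum. Homology and cohomology have coefficients $\Z/2$. The transfer in
ordinary spin bordism is induced by a map of spectra \cite{St1}
$$
T\colon E:=\MSpin\wedge S^8\wedge BG_+\longrightarrow\MSpin .
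$$

\begin{Theorem}[Stolz {\cite[Theorem B]{St2}}; Kreck--Stolz \cite{KS}]
\label{Stolz}
For every finite spectrum $X$ the sequence
$E_*(X)\xrightarrow{T}\MSpin_*(X)\xrightarrow{\alpha}\ko_*(X)$
is exact after localization at $2$. For $X=S^0$ it is exact integrally.
\end{Theorem}

(The statement for spaces gives the statement for finite spectra by
desuspension.) For a sequence $J=(j_1,\dots,j_k)$ of nonnegative integers with
sum $|J|$, the product $\pi^{j_1}\cdots\pi^{j_k}$ of $\KO$--Pontryagin classes
defines a map $\pi^J\colon\MSpin\to\KO$. It equals $\alpha$ when $|J|=0$.

\begin{Theorem}[Anderson--Brown--Peterson \cite{ABP}]\label{ABP}
There is a $2$--local equivalence
$$
\MSpin\simeq\bigvee_J\KO\langle n_J\rangle\ \vee\ \bigvee_kS^{d_k}\wedge H
$$
whose $J$-th component lifts $\pi^J$. Here $J$ runs over the partitions with
all parts $\ge2$, including the empty one; $n_J=4|J|$ if $|J|$ is even, and
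$n_J=4|J|-2$ if $|J|$ is odd.
\end{Theorem}

The cofiber of $\ko\to\KO$ has homotopy only in degrees $\le-4$, and the cells
of $X_\Sigma$ have dimensions between $0$ and $3$. Therefore
\begin{equation}\label{conn}
\ko_n(X_\Sigma)\xrightarrow{\ \cong\ }\KO_n(X_\Sigma)\quad(n\ge0),\qquad
\ko_n(X_\Sigma)=0\quad(n<0).
\end{equation}

\begin{Corollary}\label{kernel}
For $n\ge0$ the map $\alpha^\Sigma\colon\Omega^\Sigma_n\to\KO^\Sigma_n$ is onto,
and its kernel is $\Img T^\Sigma$.
\end{Corollary}

\begin{proof}
By Lemma \ref{PT} and \eqref{conn}, the map in question is
$\MSpin_n(X_\Sigma)\to\ko_n(X_\Sigma)$. At the prime $2$ it is onto by Theorem
\ref{ABP}, and its kernel is given by Theorem \ref{Stolz}. With $2$ inverted,
$X_\Sigma$ is $S^0$, $S^0\vee S^2$ or contractible. Then the kernel is given by
the last statement of Theorem \ref{Stolz}, and the powers of the $K3$ surface
give surjectivity.
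\end{proof}

\section{The singularity $\Sigma_3$}\label{s4}

The goal of this section is the following result.

\begin{Theorem}\label{onto}
The transfer $T^{\Sigma_3}\colon\Omega^{\Sigma_3}_{n-8}(BG)\to
\Omega^{\Sigma_3}_n$ is onto for $n\ge8$.
\end{Theorem}

Write $Y=X_{\Sigma_2}$ and $b=[P_3]$. The groups $\Omega^{\Sigma_2}_*(Z)$ are
$2$--primary, so we may localize all spectra at $2$.

\begin{Lemma}\label{joker}
The kernel of $\KO\langle2\rangle_*(Y)\to\KO_*(Y)$ lies in the homotopy of a
wedge summand $(S^2\wedge H)\vee(S^3\wedge H)$ of $\KO\langle2\rangle\wedge Y$.
\end{Lemma}

\begin{proof}
Let $\A$ be the Steenrod algebra and $\A(1)$ the subalgebra generated by $Sq^1$
and $Sq^2$. Then $H^*\KO\langle2\rangle=\A\otimes_{\A(1)}N$, where
$N=\A(1)/\A(1)Sq^3$ is generated by a class $u$ of degree $2$ with
$Sq^2Sq^2u\ne0$ \cite[p.~295]{Sg}. If $e$ is the bottom class of $X_\eta$, then
$$
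Sq^2Sq^2Sq^2(u\otimes e)=Sq^2Sq^2u\otimes Sq^2e\ne0 .
$$
Since $Sq^2Sq^2Sq^2$ spans the socle of the self-injective algebra $\A(1)$, the
class $u\otimes e$ generates a free summand of $N\otimes H^*X_\eta$. Hence it
generates a free $\A$--summand of
$H^*(\KO\langle2\rangle\wedge X_\eta)=\A\otimes_{\A(1)}(N\otimes H^*X_\eta)$.
For a bounded below spectrum of finite type, a free summand in cohomology is
realized by an Eilenberg--MacLane wedge summand \cite{Ma}. So
$\KO\langle2\rangle\wedge X_\eta\simeq(S^2\wedge H)\vee Q$. The left side has
one-dimensional cohomology in degrees $2$ and $3$, so $Q$ is $3$--connected.

Smash this splitting with $X_{\Sigma_1}$. The first summand becomes
$(S^2\wedge H)\vee(S^3\wedge H)$ and carries all the homotopy in degrees
$\le3$. The kernel lies in these degrees, because the fiber of
$\KO\langle2\rangle\to\KO$ has homotopy in degrees $\le0$ and $\dim Y=3$.
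\end{proof}

\begin{Lemma}\label{lift}
If $x\in\Omega^{\Sigma_2}_m$ and $bx=0$, then $x=T^{\Sigma_2}y$ for some
$y\in\Omega^{\Sigma_2}_{m-8}(BG)$ with $by=0$.
\end{Lemma}

\begin{proof}
Regard $x$ as an element of $\MSpin_m(Y)$, and assume $x\ne0$. The Whitney sum
formula for $\KO$--Pontryagin classes gives, for every $J$,
$$
0=\pi^J(bx)=\alpha(b)\,\pi^J(x)+
\sum_{J'+J''=J,\ |J''|<|J|}\pi^{J'}(b)\,\pi^{J''}(x).
$$
As $\alpha(b)$ is a unit of $\KO_*$, induction on $|J|$ shows that all
$\pi^J(x)\in\KO_m(Y)$ vanish. Decompose $x$ by Theorem \ref{ABP}. By
periodicity, \eqref{conn} shows that the components with $n_J\equiv0\pmod8$ are
zero, and Lemma \ref{joker} applies to those with $n_J\equiv2\pmod8$. Thus $x$
lies in a summand of $\MSpin\wedge Y$ which is a wedge of suspensions of $H$
and maps trivially to $\ko\wedge Y$. Let $\iota\colon S^0\to H$ be the unit. We
conclude that
\begin{enumerate}
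\item[(a)] the Hurewicz image $\bar x\in H_m(\MSpin\wedge Y)$ is nonzero;
\item[(b)] $x=f\iota$ for a map $f\colon S^m\wedge H\to\MSpin\wedge Y$ whose
composite to $\ko\wedge Y$ is null.
\end{enumerate}

The ring $H_*\MSpin$ is a domain, being a subring of the polynomial ring
$H_*MO$, and $H_*(\MSpin\wedge Y)$ is free over it. Since $\bar b\bar x=0$,
(a) forces $\bar b=0$. In other words, $b\wedge\iota=0$ in
$\pi_8(\MSpin\wedge H)$. Choose a finite subspectrum $Z\subset H$, containing
$\iota$, such that $b\wedge\iota=0$ already in $\pi_8(\MSpin\wedge Z)$.

Apply Theorem \ref{Stolz} to $X=Y\wedge DZ$, where $DZ$ is the
Spanier--Whitehead dual. By (b), the restriction of $f$ lifts through $T$ to a
map $\tilde f\colon S^m\wedge Z\to E\wedge Y$. Put
$y=\tilde f\iota\in E_m(Y)=\Omega^{\Sigma_2}_{m-8}(BG)$. Then
$T^{\Sigma_2}y=x$, and $by$ is the composite
$$
S^{8+m}\xrightarrow{\ b\wedge\iota\ }\MSpin\wedge S^m\wedge Z
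\xrightarrow{\ 1\wedge\tilde f\ }\MSpin\wedge E\wedge Y
\longrightarrow E\wedge Y,
$$
whose first map is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onto}]
Let $a\in\Omega^{\Sigma_3}_n$. By \eqref{BS}, $b$ kills $\beta_3a$. Take $y$
from Lemma \ref{lift} for $x=\beta_3a$. By \eqref{BS} for $BG$ we have
$y=\beta_3v$ for some $v\in\Omega^{\Sigma_3}_{n-8}(BG)$. Hence
$a-T^{\Sigma_3}v=rz$ with $z\in\Omega^{\Sigma_2}_n$. Since $n\ge8$ and
$\alpha(b)$ is a unit, Corollary \ref{kernel} gives
$z'\in\Omega^{\Sigma_2}_{n-8}$ with $\alpha^{\Sigma_2}(z-bz')=0$, and then
$z-bz'\in\Img T^{\Sigma_2}$. So $rz=r(z-bz')$ lies in $\Img T^{\Sigma_3}$.
\end{proof}

\section{Surgery on $\Sigma$--manifolds}\label{s5}

\subsection{Metrics near corners}
Fix $c\ge0$. To {\sl stretch} a face $F$ is to attach a cylinder
$F\times[0,\lambda]$ to it. This changes neither the diffeomorphism type nor
the range of the scalar curvature, and on a $\Sigma$--manifold it can be done
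to all strata at once. We stretch freely whenever lengths of collars have to
match. We also use the fact that isotopy implies concordance \cite{GL}:
\begin{itemize}
\item[$(*)$] If $g_u$, $u\in[0,1]$, is a smooth path of collared metrics with
the same collars and with $\scal>c$, constant near its ends, then
$g_{s/\ell}+ds^2$, $0\le s\le\ell$, is collared and has $\scal>c$ for large
$\ell$.
\end{itemize}
Indeed, its scalar curvature is $\scal(g_{s/\ell})+O(\ell^{-2})$.

Let $F_1,\dots,F_k$ be some of the faces of $X$, equipped with collared metrics
of $\scal>c$ which agree on intersections. Stretching all of them gives
$$
X^\lambda=\bigcup_{I\subset\{1,\dots,k\}}F_I\times[0,\lambda]^I .
$$
The added part carries the metrics $g_{F_I}+\sum_{i\in I}dt_i^2$. Extend each
$t_i$ by zero. Fix a smooth function $\phi$ with $\phi=0$ on $[0,\frac14]$,
$\phi'>0$ on $(\frac14,1]$ and $\phi(\frac12)=1$, and put
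$$
\rho=\sum_i\phi(t_i/\lambda),\qquad A=\{\rho=1\},\qquad
X^\circ=\{\rho\le1\}.
$$
Thus $X^\circ$ is $X$ with $F_1,\dots,F_k$ rounded into the single face $A$.

\begin{Lemma}\label{round}
For large $\lambda$ the metric on the added part can be changed near $A$, in
the variables $t_i$ only, to a collared metric with $\scal>c$ which is a
product near $A$.
\end{Lemma}

\begin{proof}
Let $C=\{\sum\phi(t_i)=1\}\subset[0,1]^k$. In a thin normal neighborhood
$|s|<\delta$ of $C$ the Euclidean metric is $ds^2+h_s$. Replace it by
$ds^2+h_{\psi(s)}$, where $\psi(s)=0$ near $0$ and $\psi(s)=s$ for
$|s|\ge\delta/2$. Call the new metric on the cube $h$. Where $t_i<\frac14$, the
hypersurface $C$ is invariant under translation in $t_i$; hence $h$ splits off
$dt_i^2$ near $t_i=0$. Consequently the metrics
$g_{F_I}+\lambda^2h|_{[0,1]^I}$ fit together smoothly. Their scalar curvature
is $\scal(g_{F_I})+O(\lambda^{-2})$.
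\end{proof}

\subsection{Extending a metric}
We use the surgery theorem in the following form.

\begin{Theorem}[Gromov--Lawson \cite{GL}, Schoen--Yau \cite{SY}, Gajer
\cite{Ga}]\label{Gajer}
Let $A$ be a compact manifold with a collared psc-metric. Let $V$ be obtained
from $A\times[0,1]$ by successively attaching handles of index $\le\dim V-3$ to
the interior of the upper end. Then the metric on $A\times0$ extends to a
collared psc-metric on $V$.
\end{Theorem}

The usual statement has $A$ closed; a detailed proof is in \cite{Wl}. The
construction keeps the cylinder metric away from the attaching spheres, so a
boundary makes no difference. A handle of index $0$ is a disc with a torpedo
metric, so $A$ may also be empty.

\begin{Lemma}\label{extend}
Let $X$ have faces $F_0,\dots,F_k$, with $\dim X\ge6$ and $(X,F_0)$
$2$--connected. Let collared metrics with $\scal>c$ be given on
$F_1,\dots,F_k$, agreeing on intersections. After stretching, they extend to a
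collared metric on $X$ with $\scal>c$.
\end{Lemma}

\begin{proof}
Lemma \ref{round} gives the metric on $\{\rho\ge1\}$. It remains to extend the
induced metric $g_A$ over $X^\circ$, whose two faces are $A$ and
$F_0^\circ$. View $X^\circ$ as a bordism $V$ relative to the boundary: its
lower end is $A$, its side is a collar of $\p A$ in $F_0^\circ$, and its upper
end is the rest of $F_0^\circ$. As $\dim V\ge6$ and $V$ is $2$--connected
relative to its upper end, it is built on that end by handles of index $\ge3$
\cite[Theorem 3]{Wa}. Dually, it is built on $A$ by handles of index
$\le\dim V-3$. Apply Theorem \ref{Gajer}, and round the corner between the side
and the upper end by Lemma \ref{round} with $c=0$. We get a collared psc-metric
$g'$ on $X^\circ$ which extends $g_A$, up to stretching $F_0$.

For small $\epsilon$ we have $\scal(\epsilon^2g')>c$. Let $t$ be the distance to
$\p A$, and $\chi(t)$ a cutoff function supported in the collar and equal to
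$1$ near $0$. The metrics
$$
u^2g_A+(1-u^2)\chi(t)\,dt^2,\qquad\epsilon\le u\le1,
$$
have a common collar. Each is a stretched copy of $u^2g_A$, so has $\scal>c$.
By $(*)$ they give a cylinder on $A$ with $\scal>c$, which we insert between
$\{\rho\ge1\}$ and the correspondingly stretched $(X^\circ,\epsilon^2g')$.
\end{proof}

\subsection{The bordism theorem}

\begin{Theorem}\label{bordism}
Let $M$ satisfy the hypotheses of Theorem \ref{main}. If
$[M]\in\Img T^\Sigma$, then $M$ has a psc-metric.
\end{Theorem}

\begin{proof}
Let $W$ be a $\Sigma$--bordism from the total space $M'$ of an $\HP^2$--bundle
to $M$. Its strata are nonempty spin manifolds of dimension $\ge6$.

We first make them $2$--connected, by descending induction on $|I|$. Spin
surgeries in the interior turn $\beta_IW$ into a $2$--connected manifold $N$.
Let $V$ be their trace. Choose a smooth function $\mu\colon V\to[0,1]$ with
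regular levels $\mu^{-1}(0)=N$ and $\mu^{-1}(1)=\beta_IW$, which is the
projection near the side $\p(\beta_IW)\times[0,1]$. With $t\in[0,\infty)^I$,
replace the neighborhood
$$
\beta_IW\times\Bigl\{t:\sum t_i\le1\Bigr\}\times P^I
\quad\text{of $\p_IW$ by}\quad
\Bigl\{(v,t):v\in V,\ \mu(v)=\sum t_i\Bigr\}\times P^I .
$$
The equation defines a spin manifold with corners: near $t=0$ solve it for the
collar coordinate $\mu$, and elsewhere for a positive $t_i$. The result is a
$\Sigma$--bordism with the same ends and with $I$-th stratum $N$. Only the
strata indexed by subsets of $I$ have changed, so the induction continues. At
the end all pairs $(\beta_IW,\beta_IM)$ are $2$--connected, since $\beta_IM$ is
nonempty and simply connected.

Put $c=\max|\scal(g_{P_3})|$, and let $c_I=c$ if $3\in I$ and $c_I=0$
otherwise. Give $M'$ a metric as in Lemma \ref{bundle}. We extend it to metrics
on the $\beta_IW$ with $\scal>c_I$, again by descending induction. The faces of
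$\beta_IW$ other than $\beta_IM$ are $\beta_IM'$ and the products
$\beta_{I\cup j}W\times P_j$. They already have compatible metrics. These have
$\scal>c_I$, because $P_1$ and $P_2$ are flat and $\scal(g_{P_3})\ge-c$.
So Lemma \ref{extend} applies with $F_0=\beta_IM$; we perform the stretching on
all of $W$. Finally, restrict the metric from $W$ to $M$.
\end{proof}

\subsection{Smoothed corners}\label{smooth}
In \cite[Section 7.1]{Bo} the manifold $M$ has smooth boundary, with a product
metric near it. The boundary is divided into Riemannian products
$$
\beta_iM\times P_i,\qquad\beta_{ij}M\times P_i\times P_j\times[0,\ell],\qquad
\beta_{123}M\times P_1\times P_2\times P_3\times D^2,
$$
with $D^2$ flat, and all strata are psc.

Given a psc-metric in our sense, apply Lemma \ref{round} to all faces of $M$.
Then $\p M^\circ$ is the union of the Riemannian products
$\beta_IM\times P^I\times C_I$, where $C_I=C\cap[0,1]^I$ is a point, an arc or a
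triangle. For at most two singularities this is the required form. For three,
note that the proof of Lemma \ref{round} allows any metric on the interior of
the triangle, unchanged near its boundary. Choose it flat on a central disc and
on three strips joining the disc to the sides, as in \cite[Figure 7]{Bo}. Count
the strips with the second kind of piece, and the three remaining regions with
the first. Each stratum $\beta_JM$ is then enlarged by pieces which are locally
products of $\beta_IM\times P^{I\setminus J}$ with a factor of curvature
$O(\lambda^{-2})$. It stays psc for large $\lambda$.

The converse matters only for $\Sigma_2$: there are no corners for $\Sigma_1$
and $\eta$, and no obstruction for $\Sigma_3$. Given a psc-metric in the sense
of \cite{Bo}, use $(*)$ to change $\ell$ into the length of the arc $C$ in the
metric $\lambda^2h$. Then attach the region $\{\rho\ge1\}$, which depends only
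on the faces. This gives a psc-metric in our sense.

\section{Proof of Theorem \ref{main}}\label{s6}

If $\alpha^\Sigma[M]=0$, then $[M]\in\Img T^\Sigma$ by Corollary \ref{kernel} or
Theorem \ref{onto}, and $M$ has a psc-metric by Theorem \ref{bordism}. We turn
to the converse, which is vacuous for $\Sigma_3$.

We recall the index theory that is needed. Let $V^n$ be a compact Riemannian
spin manifold, or a spin$^c$ manifold with a connection of curvature $\omega$
on its determinant line, all data being products near $\p V$. The Dirac
operator (Clifford-linear in the spin case) satisfies
$D^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R=\frac14\scal$, respectively
$\mathcal R=\frac14\scal+\frac i2\omega$ \cite[II.8.8, D.12]{LM}. Suppose
$\mathcal R>0$ along $\p V$. After attaching an infinite cylinder, $D$ has an
index $\ind V$ in $\KO_n$, respectively $K_n$, with these properties:
\begin{enumerate}
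\item[(i)] $\ind V=0$ if $\mathcal R>0$ everywhere;
\item[(ii)] the index is additive under disjoint union and under gluing along
the boundary (\cite{Bu}; see also \cite[Section 3.4]{BER});
\item[(iii)] for closed $V$ it is the Atiyah--Bott--Shapiro invariant \cite{LM}.
\end{enumerate}

\medskip\noindent{\bf The case $\Sigma=\eta$.}
Let $V$ be an $\eta$--manifold with a metric, possibly with boundary. As in
Lemma \ref{PT}, the manifold $\widehat V=V\cup(\beta_2V\times D^2)$ is spin$^c$,
with determinant line $f^*L_2$. Give $D^2$ a collared metric with boundary
$(P_2,g_{P_2})$ and Gauss curvature $\kappa\ge0$. Since
$\int\kappa\,dA=2\pi$, the bundle $L_2$ has a connection which is trivial
outside $D^2$ and has curvature $\pm\kappa\,dA$. Then
$\mathcal R=\frac14\scal$ on $V$, while on $\beta_2V\times D^2$
$$
\mathcal R\ \ge\ \tfrac14(\scal_{\beta_2V}+2\kappa)-\tfrac12\kappa
\ =\ \tfrac14\scal_{\beta_2V}.
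$$
So $\ind V:=\ind\widehat V\in K_n$ is defined when the boundary of $V$ is psc.
It is additive, and it vanishes when $V$ is psc.

Complexification and the Thom class of $L_2$ define a map
$w\colon\KO_n(X_\eta)\to K_n$. By (iii), $w\alpha^\eta[V]=\ind V$ for closed
$V$. This map is Wood's isomorphism. Indeed, both groups are $\Z$ for even $n$
and zero for odd $n$ \cite[p.~206]{Ad}. For $n=2m>0$ the map is onto, because a
smooth hypersurface of bidegree $(1,m+1)$ in $\CP^1\times\CP^m$ has Todd genus
one and first Chern class pulled back from the generator of $H^2(\CP^1;\Z)$.
We therefore identify $\KO^\eta_n$ with $K_n$. In particular,
$\alpha^\eta[M]=\ind M=0$ if $M$ is psc.

\medskip\noindent{\bf The cases $\Sigma=\Sigma_1,\Sigma_2$.}
Let $\Sigma'=\emptyset$ or $\eta$ be the list obtained by deleting $P_1$. In
both cases we now have an additive index in $\KO^{\Sigma'}_*$ for
$\Sigma'$--manifolds with psc boundary. It vanishes on psc manifolds and equals
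$\alpha^{\Sigma'}$ on closed ones. We write $r$ also for the reduction
$\KO^{\Sigma'}_n\to\KO^\Sigma_n$ modulo $2$.

Let $M$ be a psc $\Sigma$--manifold. Then $\beta_1M$ is a closed psc
$\Sigma'$--manifold, so $\alpha^{\Sigma'}[\beta_1M]=0$. By Lemma \ref{PT},
$\alpha^\Sigma[M]$ lies in the image of $r$. By Corollary \ref{kernel} it equals
$\alpha^\Sigma(rz)$ for some $z\in\Omega^{\Sigma'}_n$, and $rz-[M]$ is
represented by an $\HP^2$--bundle $M'$. The manifold $M_1=M\sqcup M'$ is psc by
Lemma \ref{bundle}. It has the same invariant $\alpha^\Sigma$ as $M$, and
$\beta_1[M_1]=\beta_1rz=0$.

Choose a $\Sigma'$--manifold $V$ with boundary $-\beta_1M_1$, and extend the
metric over it arbitrarily. The first face of $M_1$ consists of two isometric
copies of $\beta_1M_1$. Gluing a copy of $V$ to each gives a closed
$\Sigma'$--manifold $N$. We have $r[N]=[M_1]$: a bordism is $N\times[0,1]$, with
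$V\times P_1\subset N\times1$ as its first face. Additivity gives
$$
\alpha^{\Sigma'}[N]=\ind M_1+2\ind V=2\ind V .
$$
Hence $\alpha^\Sigma[M]=r(2\ind V)=0$, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ad} J F Adams, {\it Stable homotopy and generalised homology},
University of Chicago Press (1974).

\bibitem{ABP} D W Anderson, E H Brown, F P Peterson, {\it The structure of the
Spin cobordism ring}, Ann. of Math. 86 (1967) 271--298.

\bibitem{Ba} N A Baas, {\it On bordism theory of manifolds with singularities},
Math. Scand. 33 (1973) 279--302.

\bibitem{Be} A L Besse, {\it Einstein manifolds}, Springer (1987).

\bibitem{Bo} B Botvinnik, {\it Manifolds with singularities accepting a metric
of positive scalar curvature}, Geom. Topol. 5 (2001) 683--718.

\bibitem{BER} B Botvinnik, J Ebert, O Randal-Williams, {\it Infinite loop spaces
and positive scalar curvature}, Invent. Math. 209 (2017) 749--835.

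\bibitem{BPR} B Botvinnik, P Piazza, J Rosenberg, {\it Positive scalar curvature
on simply connected spin pseudomanifolds}, arXiv:1908.04420.

\bibitem{BR1} B Botvinnik, J Rosenberg, {\it Positive scalar curvature on
manifolds with fibered singularities}, J. Reine Angew. Math. 803 (2023)
103--136; corrected version arXiv:1808.06007.

\bibitem{BR2} B Botvinnik, J Rosenberg, {\it Positive scalar curvature on
Pin$^\pm$- and Spin$^c$-manifolds and manifolds with singularities},
arXiv:2103.00617.

\bibitem{Bu} U Bunke, {\it A $K$-theoretic relative index theorem and
Callias-type Dirac operators}, Math. Ann. 303 (1995) 241--279.

\bibitem{FM} D S Freed, R B Melrose, {\it A mod $k$ index theorem},
Invent. Math. 107 (1992) 283--299.

\bibitem{Ga} P Gajer, {\it Riemannian metrics of positive scalar curvature on
compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987) 179--191.

\bibitem{GL} M Gromov, H B Lawson, {\it The classification of simply connected
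manifolds of positive scalar curvature}, Ann. of Math. 111 (1980) 423--434.

\bibitem{Ha} B Hanke, {\it Positive scalar curvature on manifolds with odd order
abelian fundamental groups}, Geom. Topol. 25 (2021) 497--546.

\bibitem{HH} M J Hopkins, M A Hovey, {\it Spin cobordism determines real
$K$-theory}, Math. Z. 210 (1992) 181--196.

\bibitem{KS} M Kreck, S Stolz, {\it $\HP^2$-bundles and elliptic homology},
Acta Math. 171 (1993) 231--261.

\bibitem{LM} H B Lawson, M-L Michelsohn, {\it Spin geometry}, Princeton
University Press (1989).

\bibitem{Ma} H R Margolis, {\it Eilenberg--Mac Lane spectra},
Proc. Amer. Math. Soc. 43 (1974) 409--415.

\bibitem{Ro} J Rosenberg, {\it Groupoid $C^*$-algebras and index theory on
manifolds with singularities}, Geom. Dedicata 100 (2003) 65--84.

\bibitem{SY} R Schoen, S-T Yau, {\it On the structure of manifolds with positive
scalar curvature}, Manuscripta Math. 28 (1979) 159--183.

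\bibitem{St1} S Stolz, {\it Simply connected manifolds of positive scalar
curvature}, Ann. of Math. 136 (1992) 511--540.

\bibitem{St2} S Stolz, {\it Splitting certain MSpin-module spectra},
Topology 33 (1994) 159--180.

\bibitem{Sg} R E Stong, {\it Notes on cobordism theory}, Princeton University
Press (1968).

\bibitem{Wa} C T C Wall, {\it Geometrical connectivity I},
J. London Math. Soc. (2) 3 (1971) 597--604.

\bibitem{Wl} M Walsh, {\it Metrics of positive scalar curvature and generalised
Morse functions, Part I}, Mem. Amer. Math. Soc. 209 (2011).

\end{thebibliography}

\end{document}
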